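# Sharp stability of almost conformal maps $\mathbb S^n\to\mathbb S^n$ of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra, Lamy and Zemas proved that the excess $n$-energy of a degree one map $\mathbb S^n\to\mathbb S^n$ controls its distance to the Möbius group. For $n\ge3$ we extend this to every degree $d\ge1$, although no minimisers exist when $d\ge2$. The excess controls, at the optimal linear rate, both the distance to a configuration of $d$ Möbius maps and the interaction between them. The logarithmic loss found by Rupflin for $n=2$ does not occur. Our estimate is two-sided. It also holds with the excess replaced by the smaller integral of $\operatorname{dist}^n(\nabla u,\text{conformal cone})$, which strengthens the known theorem already in degree one. Finally, we show that the constant must grow at least like a power of $d$.

## 1. Introduction

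Let $S=\mathbb S^n\subset\mathbb R^{n+1}$ carry the uniform probability measure $\sigma$, and let $\mathcal M$ be its group of orientation-preserving Möbius transformations. For a linear map $A$ on an $n$-dimensional Euclidean space put $|A|^2=\frac1n\operatorname{tr}A^TA$, so that isometries have norm $1$. For $u\in W^{1,n}(S;S)$, with tangential differential $\nabla u$ and Jacobian $J_u$, set
$$E(u)=\int_S|\nabla u|^n\,d\sigma,\qquad \deg u=\int_SJ_u\,d\sigma,\qquad \delta(u)=E(u)-\deg u\ge0 .$$

### 1.1 Known results

Guerra, Lamy and Zemas [GLZ1], whose $n-1$ is our $n$, proved that
$$\inf_{\phi\in\mathcal M}\int_S|\nabla u-\nabla\phi|^n\,d\sigma\le C_n\,\delta(u)\qquad\text{if }\deg u=1. \tag{1.1}$$
The case $n=2$ is due to Bernand-Mantel, Muratov and Simon [BMS], with other proofs in [To, HZ]. The closest further results are the following.

* The papers [LZ] (for $n=2$) and [GLZ2] (for all $n$) extend (1.1) to maps $S\to\mathbb R^{n+1}$. They compare with a single Möbius map, and their deficit is bounded away from zero on sphere-valued maps of degree $d\ge2$.
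* For $n=2$ and any degree, Rupflin [Ru] bounded the squared distance to a collection of rational maps, each used on its own part of $S$, by $C\delta(1+|\log\delta|)$. She showed that this rate is sharp for $d\ge2$. Rupflin and Woodward [RW] treat degree one maps from surfaces of positive genus.
* On Euclidean domains, there are stability estimates for maps of uniformly small distortion [Re, Zh], and estimates in terms of the distance of the gradient to a compact set of matrices [FJM, FZ, Bo].

For $n\ge3$ and $d\ge2$ the infimum of $\delta$ is $0$, and by Liouville's theorem it is not attained. I know of no earlier quantitative stability result in this case.

### 1.2 New results

From now on $n\ge3$ and $1<p<\infty$.

**Deficits.** Let $\mathcal C=\mathcal C_{x,u(x)}$ be the cone of nonnegative multiples of orientation-preserving isometries $T_xS\to T_{u(x)}S$. Define
$$\kappa_u=\frac{\operatorname{dist}(\nabla u,\mathcal C)}{|\nabla u|}\in[0,1],\qquad D_p(u)=\int_S\kappa_u^p\,|\nabla u|^n\,d\sigma ,$$
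with $\kappa_u=0$ where $\nabla u=0$. By (2.1) below,
$$D_n(u)=\int_S\operatorname{dist}^n(\nabla u,\mathcal C)\,d\sigma\ \le\ D_2(u)\ \le\ \delta(u)\ \le\ C_nD_2(u). \tag{1.2}$$

**Distances.** For $\phi\in\mathcal M$ put
$$\rho_\phi=|\nabla\phi|,\qquad m_\phi=\rho_\phi^n\,\sigma,\qquad e_{u,\phi}=\frac{|\nabla u-\nabla\phi|}{\rho_\phi}+|u-\phi| .$$
Thus $m_\phi$ is a probability measure. Given $\Phi=(\phi_1,\dots,\phi_d)\in\mathcal M^d$, we abbreviate these to $\rho_i,m_i,e_i$. Let $\Omega_i$ be the set where $\rho_i=\max_j\rho_j$, with ties assigned to the smallest index. These sets partition $S$. Define
$$\Delta_p(u,\Phi)=\sum_{i=1}^d\left(\int_{\Omega_i}e_i^p(1+e_i)^{n-p}\,dm_i+m_i(S\setminus\Omega_i)\right).$$
The first term measures how far $u$ is from $\phi_i$ on $\Omega_i$. The second is the energy of $\phi_i$ outside $\Omega_i$. Both $D_p$ and $\Delta_p$ are invariant when all maps are precomposed with the same element of $\mathcal M$.

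**Theorem 1.** *Let $d\ge1$. There is $C=C(n,p,d)$ such that for every $u\in W^{1,n}(S;S)$ of degree $d$ there is $\Phi\in\mathcal M^d$ with*
$$\Delta_p(u,\Phi)\le C\,D_p(u).$$
*Conversely, $D_p(u)\le3^p\Delta_p(u,\Phi)$ for every $\Phi\in\mathcal M^d$. In particular, $\delta(u)$ is comparable to $\inf_\Phi\Delta_2(u,\Phi)$.*

We measure the separation of two Möbius maps by
$$\ell(\phi,\psi)=\max_S|\log(\rho_\phi/\rho_\psi)| .$$
This is the hyperbolic distance between $\phi^{-1}(0)$ and $\psi^{-1}(0)$ when the maps are extended to the unit ball.

**Corollary 2.** *For every $u\in W^{1,n}(S;S)$ of degree $d\ge1$ there are $\phi_1,\dots,\phi_d\in\mathcal M$ such that each of*
$$\int_S\Big|\nabla u-\sum_{i}\nabla\phi_i\Big|^nd\sigma,\qquad \sum_i\int_S|\mathbf 1_{\Omega_i}\nabla u-\nabla\phi_i|^n\,d\sigma,\qquad \sum_{i<j}\exp\Big(-\frac n2\,\ell(\phi_i,\phi_j)\Big)$$
*is at most*
$$C(n,d)\int_S\operatorname{dist}^n(\nabla u,\mathcal C)\,d\sigma\ \le\ C(n,d)\,\delta(u).$$

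For $d=1$ this is strictly stronger than (1.1). Indeed, for the time-$t$ flow of a smooth non-conformal vector field, $\delta$ is of order $t^2$ while $D_n$ is of order $t^n$.

**Theorem 3 (sharpness).**

*(a) Let $d\ge2$ and $L\ge L_0(n,d)$. Then, with constants depending on $n$ and $d$,*
$$cL^{-n}\le\inf\{\delta(u):\deg u=d,\ |\nabla u|\le L\}\le CL^{-n}.$$
*Moreover, for every such $u$, the second quantity in Corollary 2 is at least $cL^{-n}$, for all choices of $\phi_i\in\mathcal M$ and all measurable partitions $(\Omega_i)$. So that quantity admits no bound of the form $o(\delta)$.*

*(b) There are positive constants $\alpha(n)$, $C(n)$, $c(n,p)$ such that for each $d\ge 1$ some Lipschitz map $u$ of degree $d$ satisfies*
$$D_p(u)\le\delta(u)\le Cd^{-\alpha},\qquad \Delta_p(u,\Phi)\ge c\quad\text{for all }\Phi\in\mathcal M^d .$$
*Hence the best constant in Theorem 1 grows at least like $d^\alpha$.*

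The constant in Theorem 1 comes from compactness arguments. We do not determine its exact growth in $d$.

### 1.3 Method

If one Möbius map, or *bubble*, is normalised to be the identity, the others concentrate but keep their energy. So $u$ is not close to the identity in $W^{1,n}$, and the expansions of [GLZ1, GLZ2] do not apply.

We show instead that this concentration is invisible in $W^{1,1}$ at every scale (Section 3). This gives a truncated estimate for each bubble that tolerates the presence of the others (Section 4). After showing that there are exactly $d$ bubbles (Section 5), we recover the full estimate from the degree formula (Section 6).

Several tools are borrowed. Treating small and large gradients separately goes back to Reshetnyak [Re], and Lipschitz truncation was used for rigidity in [FJM]. The covering argument is of Caffarelli–Peral type [CP]; see [Bo] for a related level-set argument. Section 5 is in the spirit of Brezis and Coron [BC]. The example in Theorem 3(b) adapts the construction of very weak conformal maps by reflections in balls from [IM].

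## 2. Preliminaries

We orient $T_yS$ by $\det(y,\tau_1,\dots,\tau_n)>0$, so that $J_u=\det(u,\nabla u)$. We use $J_u$ and $\kappa_u$ also for maps from open subsets of $\mathbb R^n$ to $S$, and write
$$\mathcal D(u;U)=\int_U\kappa_u^p|\nabla u|^n\,dx .$$
Fix $o\in S$. Let $\pi:\mathbb R^n\to S$ be an orientation-preserving inverse stereographic projection with $\pi(0)=o$ and $|\nabla\pi(y)|=(1+|y|^2/4)^{-1}$. Then $\mathcal D(u\circ\pi;\mathbb R^n)=\mathcal H^n(S)D_p(u)$. The mean of $f$ over $B$ is denoted $(f)_B$.

### 2.1 Pointwise inequalities

We have
$$\kappa_u^2|\nabla u|^n\le|\nabla u|^n-J_u\le C_n\kappa_u^2|\nabla u|^n. \tag{2.1}$$
To see this, take an $n\times n$ matrix $A$ with $|A|=1$. The first inequality is trivial if $\det A\le0$. Otherwise let $\bar s\le1$ be the mean of the singular values $s_i$. Then
$$\kappa^2\le\tfrac1n\textstyle\sum_i(s_i-\bar s)^2=1-\bar s^2\le1-\bar s^n\le1-\det A .$$
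The second inequality follows from Taylor's formula, since $|A|^n-\det A$ is a nonnegative $C^2$ function vanishing on the cone.

Consequently, for every $\varepsilon>0$,
$$|\nabla u|^n-J_u\le\varepsilon|\nabla u|^n+C_\varepsilon\kappa_u^p|\nabla u|^n,\qquad |\nabla u|^n\le2J_u+C\kappa_u^p|\nabla u|^n. \tag{2.2}$$
We also use the standard convexity inequality, with $c_1=c_1(n)>0$:
$$|A+H|^n\ge|A|^n+n|A|^{n-2}\langle A,H\rangle+c_1|H|^n. \tag{2.3}$$

### 2.2 Möbius maps

Up to rotations on both sides, every element of $\mathcal M$ is a dilation in stereographic coordinates. This has the following consequences.

* The function $1/\rho_\phi$ is the restriction to $S$ of an affine function.
* The function $\ell$ is a pseudometric, invariant under simultaneous precomposition, and the sets $\{\ell(\cdot,\mathrm{id})\le L\}$ are compact.
* If $\ell(\phi_k,\mathrm{id})\to\infty$, a subsequence of $\phi_k$ converges a.e. to a constant.
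* If $\ell=\ell(\phi,\psi)$, there are conformal coordinates $(t,\omega)\in\mathbb R\times\mathbb S^{n-1}$ on $S$ minus two points in which
$$dm_\phi=\frac{c_n\,dt\,d\omega}{\cosh^n(t-\ell/2)},\qquad dm_\psi=\frac{c_n\,dt\,d\omega}{\cosh^n(t+\ell/2)} .$$

The ratio $\rho_\phi/\rho_\psi=\cosh(t+\ell/2)/\cosh(t-\ell/2)$ is nondecreasing in $t$. It exceeds $2$ when $t\ge1$ and $\ell\ge2$. Integrating gives
$$c\,e^{-n\ell/2}\le\int_S\min(\rho_\phi,\rho_\psi)^n\,d\sigma\le Ce^{-n\ell/2}, \tag{2.4}$$
$$m_\psi(\{\rho_\phi\ge2\rho_\psi\})\ge c\,e^{-n\ell/2}\qquad\text{if }\ell\ge2. \tag{2.5}$$
Taking $\psi=\mathrm{id}$ and considering $t\ge\ell/2$, we also get
$$m_\phi(\{\rho_\phi\ge\tfrac12\max\rho_\phi\})\ge\tfrac12,\qquad \min\rho_\phi=1/\max\rho_\phi. \tag{2.6}$$

Let $\mathcal V$ consist of the constant maps $\mathbb R^n\to\mathbb R^{n+1}$ and the restrictions to $\mathbb R^n\times\{0\}$ of Möbius transformations of $\mathbb R^{n+1}\cup\{\infty\}$. An element of $\mathcal V$ is either affine or of the form
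$$V(x)=b+aO\frac{x-z}{|x-z|^2},\qquad a>0,\quad O\in O(n+1),\quad b,z\in\mathbb R^{n+1}.$$
In the second case $|\nabla V|=a|x-z|^{-2}$ and $|\nabla^2V|\le C|\nabla V|/|x-z|$. We need two facts.

**(V1)** If $V\in\mathcal V$ is nonconstant, then $\int_{B_s}|\nabla V|\ge c_Vs^{n-2}$ for large $s$, with $c_V>0$.

**(V2)** If $V_k\in\mathcal V$ and $\nabla V_k$ converges in $L^1$ on a ball to a constant matrix $P\ne0$, then it converges uniformly on that ball.

The first is immediate. For the second we may assume that the $V_k$ are not affine. Then $a_k|x-z_k|^{-2}\to|P|$ forces $|z_k|\to\infty$. Hence $\nabla V_k$ is uniformly bounded on the ball and $\nabla^2V_k\to0$ uniformly there.

### 2.3 Quoted theorems

**Liouville's theorem** (Gehring, Reshetnyak; see [IM, Ch. 5]). If $U\subset\mathbb R^n$ is a domain, $V\in W^{1,n}_{\rm loc}(U;\mathbb R^n)$ and $|\nabla V|^n=\det\nabla V$ a.e., then $V$ is constant or the restriction of a Möbius transformation.

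**The Jacobian estimate** ([CLMS] and $\mathcal H^1$–BMO duality). For bounded $g$ and $\nabla f_j\in L^n(\mathbb R^n)$,
$$\Big|\int_{\mathbb R^n}g\det(\nabla f_1,\dots,\nabla f_n)\Big|\le C\|g\|_{\rm BMO}\prod_j\|\nabla f_j\|_n. \tag{2.7}$$
We have $\|g\|_{\rm BMO}\le C\|\nabla g\|_n$, and a map on a ball $B$ extends to $\mathbb R^n$ by inversion with twice the energy. Therefore
$$\Big|\int_B\det(u,\nabla w)\Big|\le C_0\|\nabla u\|_{L^n(B)}\|\nabla w\|_{L^n(B)}^n \tag{2.8}$$
for $u\in W^{1,n}(B;S)$ and $w\in W^{1,n}_0(B;\mathbb R^{n+1})$, with $C_0=C_0(n)$.

**The conformal Korn inequality** (cf. [Re, Ch. 3]). For a tangent field $\xi$ on $S$, let $\mathcal L\xi$ be the trace-free part of the Lie derivative of the metric along $\xi$. The kernel of $\mathcal L$ is the Lie algebra of $\mathcal M$. Let $\Pi$ be the $L^2$ projection onto it. Then
$$\|\xi-\Pi\xi\|_{W^{1,p}}\le C(n,p)\|\mathcal L\xi\|_p. \tag{2.9}$$
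This is the Calderón–Zygmund estimate for an operator with injective symbol on a closed manifold.

## 3. Compactness in $W^{1,1}$

**Lemma 4.** *There is $\varepsilon_0=\varepsilon_0(n)\in(0,c_1/C_0)$ with the following property. Let $B\subset\mathbb R^n$ be a ball of radius $r$, and let $u\in W^{1,n}(B;S)$ satisfy $\|\nabla u\|_{L^n(B)}\le\varepsilon_0$. Then for all $\eta\in C_c^\infty(B;[0,1])$ and $b\in\mathbb R^{n+1}$,*
$$\int\eta^n|\nabla u|^n\le C\int|\nabla\eta|^n|u-b|^n+C\,\mathcal D(u;B). \tag{3.1}$$
*Moreover,*
$$\|\nabla u\|_{L^n(\frac12B)}\le Cr^{1-n}\|\nabla u\|_{L^1(B)}+C\,\mathcal D(u;B)^{1/n}. \tag{3.2}$$

*Proof.* Put $w=\eta(u-b)$. A determinant with two columns parallel to $u-b$ vanishes, so
$$|\det(u,\nabla w)-\eta^nJ_u|\le C(\eta|\nabla u|)^{n-1}|\nabla\eta||u-b| .$$
By (2.2) and (2.8),
$$\int\eta^n|\nabla u|^n\le2C_0\varepsilon_0\int|\nabla w|^n+C\int(\eta|\nabla u|)^{n-1}|\nabla\eta||u-b|+C\,\mathcal D(u;B).$$
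For small $\varepsilon_0$, Young's inequality gives (3.1).

For (3.2), scale to $r=1$. Let $g=u-(u)_B$, let $\zeta$ be a cutoff equal to $1$ on $\frac12B$, and put $Y=\|\nabla(\zeta^{2n}g)\|_n$. By (3.1),
$$Y\le C\|\zeta^{2n-1}g\|_n+C\,\mathcal D(u;B)^{1/n}.$$
The Cauchy–Schwarz and Sobolev inequalities give
$$\|\zeta^{2n-1}g\|_n\le\|\zeta^{2n}g\|_{2n-1}^{1-\frac1{2n}}\|g\|_1^{\frac1{2n}}\le CY^{1-\frac1{2n}}\|g\|_1^{\frac1{2n}} .$$
Young's and Poincaré's inequalities finish the proof. ∎

In the next proposition the normalised energies $a_k^{-n}\int|\nabla u_k|^n$ may be unbounded, even locally.

**Proposition 5.** *Let $u_k\in W^{1,n}_{\rm loc}(\mathbb R^n;S)$ satisfy $\sup_k\int_{\mathbb R^n}|\nabla u_k|^n<\infty$. Let $U$ be a ball or $\mathbb R^n$, and let $a_k>0$ be a bounded sequence. Suppose that for every compact $K\subset U$,*
$$\int_K|\nabla u_k|=O(a_k),\qquad \mathcal D(u_k;K)=o(a_k^n).$$
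*Then, along a subsequence, $a_k^{-1}\nabla u_k\to\nabla V$ in $L^1_{\rm loc}(U)$ for some $V\in\mathcal V$.*

*Proof.* **Step 1: convergence in $L^n_{\rm loc}$ off a finite set.** Pass to a subsequence along which $a_k\to a\ge0$, $u_k\to u_\infty$ a.e., and $|\nabla u_k|^ndx$ converges weakly-$*$ to a finite measure. Let $\Sigma$ be the finite set of its atoms of mass at least $\varepsilon_0^n$. The set $U'=U\setminus\Sigma$ is connected. Each of its points is the centre of a ball $B\Subset U'$ with $\|\nabla u_k\|_{L^n(B)}\le\varepsilon_0$ for large $k$.

By (3.2), $a_k^{-1}\nabla u_k$ is bounded in $L^n_{\rm loc}(U')$. So for suitable constant vectors $q_k$, a subsequence of $V_k=(u_k-q_k)/a_k$ converges weakly in $W^{1,n}_{\rm loc}(U')$ to some $V$. We have $\nabla u_\infty=a\nabla V$ in $U'$.

Take such a ball $B$ and $\eta\in C_c^\infty(B;[0,1])$, and put $W_k=V_k-V$. Then $W_k\to0$ in $L^n(B)$, so (2.3) gives
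$$\int\eta^n|\nabla V_k|^n\ge\int\eta^n|\nabla V|^n+c_1\int|\nabla(\eta W_k)|^n-o(1).$$

Next expand $\det(u_k,\nabla V+\nabla W_k)$ in the minors of $\nabla W_k$. The minors of order $1\le j\le n-1$ tend weakly to $0$ in $L^{n/j}(B)$. Their coefficients converge strongly in $L^{n/(n-j)}(B)$, by dominated convergence. Hence
$$\int\eta^n\det(u_k,\nabla V_k)=\int\eta^n\det(u_\infty,\nabla V)+\int\det(u_k,\nabla(\eta W_k))+o(1).$$

The left sides of the last two displays differ by $o(1)$, by (2.2) and the hypothesis on $\mathcal D$. Subtracting and using (2.8), we obtain
$$\int\eta^n\big(|\nabla V|^n-\det(u_\infty,\nabla V)\big)+(c_1-C_0\varepsilon_0)\int|\nabla(\eta W_k)|^n\le o(1).$$
Both terms are nonnegative. Thus $\nabla V_k\to\nabla V$ in $L^n_{\rm loc}(U')$, and $|\nabla V|^n=\det(u_\infty,\nabla V)$. The latter means that, a.e., $\nabla V$ is a nonnegative multiple of an orientation-preserving isometry onto $u_\infty^\perp$.

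If $a=0$, then $u_\infty$ is constant in $U'$, so $V$ takes values in a hyperplane. Liouville's theorem gives $V\in\mathcal V$.

If $a>0$, then $\kappa_{u_\infty}=0$ in $U$. For small concentric balls, (3.1) and Poincaré's inequality on an annulus give
$$\int_{B_{r/2}}|\nabla u_\infty|^n\le C\int_{B_r\setminus B_{r/2}}|\nabla u_\infty|^n .$$
By hole-filling and Morrey's lemma, $u_\infty$ is continuous in $U$. Liouville's theorem then applies locally, in stereographic charts of the target. Two elements of $\mathcal V$ that agree on an open set coincide, so again $V\in\mathcal V$.

**Step 2: no concentration in $L^1$.** Let $\mu_k=a_k^{-1}|\nabla u_k|\,dx$. Fix $\overline B(x_0,R)\subset U$, and put $t(x)=R-|x-x_0|$ and
$$M_k=\sup\big\{(t(x)/r)^{1/2}\mu_k(B(x,r)):0<r\le t(x)\big\}.$$
Each $M_k$ is finite, because $\mu_k(B(x,r))\le Cr^{n-1}/a_k$ by Hölder's inequality. It suffices to show that $M_k$ is bounded. Indeed, then $\mu_k(B(x_0,r))\le C\sqrt r$, and Step 1 gives convergence in $L^1$ near each $x_0\in\Sigma\cap U$ as well.

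Suppose $M_k\to\infty$ along a subsequence. Choose admissible $x_k,r_k$ such that, with $t_k=t(x_k)$ and $\beta_k=\mu_k(B(x_k,r_k))$,
$$(t_k/r_k)^{1/2}\beta_k\ge M_k/2 .$$
Since $\beta_k$ is bounded, $t_k/r_k\to\infty$. Set
$$\tilde u_k(y)=u_k(x_k+r_ky),\qquad b_k=\int_{B_1}|\nabla\tilde u_k|=a_k\beta_kr_k^{1-n}.$$
The energy bound shows that $b_k$ is bounded. Also
$$b_k/a_k\ge\tfrac12M_kR^{-1/2}r_k^{3/2-n}\to\infty ,$$
so $\mathcal D(\tilde u_k;B_{t_k/r_k})=o(b_k^n)$. If $|y|+s\le t_k/(2r_k)$, then $t(x_k+r_ky)\ge t_k/2\ge r_ks$, and hence
$$b_k^{-1}\int_{B(y,s)}|\nabla\tilde u_k|\le\frac{M_k}{\beta_k}\Big(\frac{2r_ks}{t_k}\Big)^{1/2}\le3\sqrt s. \tag{3.3}$$

Step 1 therefore applies to $\tilde u_k$ and $b_k$ on $\mathbb R^n$, and gives a limit $\tilde V\in\mathcal V$. By (3.3), the convergence $b_k^{-1}\nabla\tilde u_k\to\nabla\tilde V$ holds in $L^1_{\rm loc}(\mathbb R^n)$, including near the finite exceptional set. Thus
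$$\int_{B_1}|\nabla\tilde V|=1,\qquad\int_{B_s}|\nabla\tilde V|\le3\sqrt s\quad\text{for all }s>0 .$$
This contradicts (V1), because $n-2>\frac12$. ∎

## 4. One bubble in the presence of others

Let $\Theta(t)=\min(t,t^p)$, and define
$$X(u,\phi)=\int_S\Theta(e_{u,\phi})\,dm_\phi .$$
Then $X(u\circ\psi,\phi\circ\psi)=X(u,\phi)$ for $\psi\in\mathcal M$. We write
$$f_u=e_{u,\mathrm{id}},\qquad X(u)=X(u,\mathrm{id}),\qquad T_\lambda(u)=\int_{\{f_u>\lambda\}}f_u\,d\sigma .$$
Let $\mathsf M$ be the uncentred Hardy–Littlewood maximal operator on $S$.

**Lemma 6.** *Given $\Lambda>0$ and $\lambda,\varepsilon\in(0,1)$, there are $\theta>0$ and $C$ such that every $u\in W^{1,n}(S;S)$ with $E(u)\le\Lambda$ and $\int f_u\,d\sigma\le\theta$ satisfies*
$$T_\lambda(u)\le\varepsilon X(u)+CD_p(u).$$

*Proof.* **A local claim.** There is $\tau=\tau(n,\lambda)\in(0,\lambda)$ with the following property. For every $\gamma>0$ there is $\beta\in(0,\frac1{10})$ such that, if $E(u)\le\Lambda$ and $B$ is a geodesic ball of radius at most $\beta$ with
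$$(f_u)_{10B}\le\tau,\qquad\int_{10B}\kappa_u^p|\nabla u|^n\,d\sigma\le\beta\sigma(B), \tag{4.1}$$
then
$$\int_{5B\cap\{f_u>\lambda\}}f_u\,d\sigma\le\gamma\sigma(B). \tag{4.2}$$

We specify $\tau$ below. Suppose that for some $\gamma$ there are counterexamples $u_k$ with $\beta=1/k$, on balls of radii $r_k\to0$. After conjugating by rotations, all centres are $o$.

Put $\tilde u_k(y)=u_k(\pi(r_ky))$. By (4.1), Proposition 5 applies to $\tilde u_k$ on $B_{10}$ with $a_k=r_k$. Along a subsequence, in $L^1(B_6)$, we have $r_k^{-1}\nabla\tilde u_k\to\nabla V$ with $V\in\mathcal V$, and $\tilde u_k$ tends to a constant $q$. Hence
$$F_k(y):=f_{u_k}(\pi(r_ky))\ \longrightarrow\ F:=|\nabla V-\nabla\pi(0)|+|q-o|\quad\text{in }L^1(B_6),$$
and $\int_{B_6}F\le C_n\tau$.

By (V2), we can choose $\tau=\tau(n,\lambda)$ so small that this bound forces $F\le\lambda/2$ on $B_6$. Then $F_k\mathbf 1_{\{F_k>\lambda\}}\le2|F_k-F|\to0$ in $L^1(B_6)$. So (4.2) holds for large $k$, a contradiction.

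**Covering.** Write $f=f_u$ and take $\gamma=\varepsilon(\tau/2)^p$. Choose $\theta$ so small that the mean of $f$ on every ball of radius at least $\beta$ is less than $\tau$.

Almost every point of $\{f>\lambda\}$ is the centre of a largest ball on which $f$ has mean $\tau$. Its radius is less than $\beta$, and all larger concentric balls have mean less than $\tau$. By Vitali's lemma there are disjoint such balls $B_j$ for which the $5B_j$ cover $\{f>\lambda\}$ up to a null set. From $(f)_{B_j}=\tau$ we get
$$\sigma(B_j)\le\frac2\tau\int_{B_j\cap\{f>\tau/2\}}f\,d\sigma\le\Big(\frac2\tau\Big)^p\int_{B_j}\Theta(f)\,d\sigma .$$
By (4.2), the balls satisfying (4.1) contribute at most $\gamma\sum_j\sigma(B_j)\le\varepsilon X(u)$ to $T_\lambda(u)$.

Each remaining ball violates the second condition in (4.1), so it lies in $\{\mathsf M(\kappa_u^p|\nabla u|^n)>10^{-n}\beta\}$. These balls are disjoint, so by the weak $(1,1)$ inequality their total measure is at most $CD_p(u)/\beta$. Each contributes at most $\int_{5B_j}f\,d\sigma\le5^n\sigma(B_j)$. ∎

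**Proposition 7.** *Let $u_k\in W^{1,n}(S;S)$ have bounded energy and converge to $\mathrm{id}$ in $W^{1,1}$. Then there are $\phi_k\to\mathrm{id}$ in $\mathcal M$ and a constant $C$ such that, for large $k$,*
$$X(u_k,\phi_k)\le CD_p(u_k),\qquad\int_{\{e_{u_k,\phi_k}\le1/10\}}J_{u_k}\,d\sigma\ge1-CD_p(u_k).$$

No assumption is made on $\deg u_k$.

*Proof.* **Choice of $\phi_k$.** Let $\phi_k$ minimise the continuous function $X(u_k,\cdot)$ on the compact set $\{\ell(\cdot,\mathrm{id})\le2\}$. Since $X(u_k,\phi_k)\le X(u_k)\to0$, we have $u_k-\phi_k\to0$ in measure, and so $\phi_k\to\mathrm{id}$.

Put $u=u_k\circ\phi_k^{-1}$ and $f=f_u$. For large $k$, minimality and invariance give
$$X(u)\le X(u,\psi)\qquad\text{whenever }\ell(\psi,\mathrm{id})\le1. \tag{4.3}$$
Moreover $\int f\,d\sigma\le X(u)+X(u)^{1/p}\to0$ as $k\to\infty$.

Let $\lambda\in(0,\frac1{20})$ be small. Up to and including (4.6), constants depend only on $n$ and $p$.

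**Truncation.** Let $G=\{\mathsf Mf\le2\lambda\}$. The weak $(1,1)$ inequality, applied to $f\mathbf 1_{\{f>\lambda\}}$, gives
$$\int_{S\setminus G}(1+f)\,d\sigma\le2\sigma(S\setminus G)+T_\lambda(u)\le C\lambda^{-1}T_\lambda(u). \tag{4.4}$$

Recall that a Sobolev map $g$ satisfies $|g(x)-g(y)|\le C|x-y|(\mathsf M|\nabla g|(x)+\mathsf M|\nabla g|(y))$ at its Lebesgue points. So, outside a null set, $u-\mathrm{id}$ is $C\lambda$-Lipschitz and bounded by $2\lambda$ on $G$. Extend it to a map $h$ on $S$ with $\|h\|_{W^{1,\infty}}\le C\lambda$, and set
$$v=\frac{\mathrm{id}+h}{|\mathrm{id}+h|}.$$
For small $\lambda$ we have $f_v\le C\lambda\le\frac12$ and $\deg v=1$. Also $v=u$ and $\nabla v=\nabla u$ a.e. on $G$. Hence
$$\|f_v\|_p^p\le X(u)+\sigma(S\setminus G),\qquad\|\kappa_v\|_p^p\le2^nD_p(u)+\sigma(S\setminus G). \tag{4.5}$$

**Linearisation.** Put $w=v-\mathrm{id}$. Since $w\cdot x=-\frac12|w|^2$, the field $\xi=w+\frac12|w|^2x$ is tangent to $S$, and
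$$|\xi-w|+|\nabla\xi-\nabla w|\le Cf_v^2 .$$
For unit tangent vectors $Y,Z$,
$$\partial_Yv\cdot\partial_Zv=Y\cdot Z+(Y\cdot\partial_Z\xi+Z\cdot\partial_Y\xi)+O(f_v^2).$$
The trace-free part of the left side is $O(\kappa_v)$. Therefore $|\mathcal L\xi|\le C\kappa_v+C\lambda f_v$.

Let $K=\Pi\xi$, and let $\psi\in\mathcal M$ be its time-one flow. The Lie algebra is finite dimensional, so $\|K\|_{C^2}\le C\|f_v\|_p\le C\lambda$ and
$$\|\psi-\mathrm{id}-K\|_{C^1}\le C\|K\|_{C^2}^2\le C\lambda\|f_v\|_p .$$
In particular $\ell(\psi,\mathrm{id})\le1$ for small $\lambda$. By (2.9),
$$\|v-\psi\|_{W^{1,p}}\le C\|\kappa_v\|_p+C\lambda\|f_v\|_p .$$

**Absorption.** Use $\Theta(t)\le t^p$ on $G$ and $\Theta(t)\le t$ off $G$. Together with (4.3)–(4.5), this gives
$$\begin{aligned}X(u)\le X(u,\psi)&\le C\|v-\psi\|_{W^{1,p}}^p+C\int_{S\setminus G}(1+f)\,d\sigma\\&\le C_1\big(D_p(u)+\lambda^pX(u)+\lambda^{-1}T_\lambda(u)\big).\end{aligned} \tag{4.6}$$
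We may assume $C_1\ge1$. Fix $\lambda$ with $C_1\lambda^p\le\frac14$, and apply Lemma 6 with $\varepsilon=\lambda/(4C_1)$. For large $k$ we obtain $X(u)\le CD_p(u)$, which is the first assertion.

Lemma 6 and (4.4) now give $\sigma(S\setminus G)\le CD_p(u)$. The set $A=\{f\le\frac1{10}\}$ contains $G$ up to a null set. Both $J_u$ on $A$ and $J_v$ on $S$ are bounded by $2^n$ in absolute value, and they agree a.e. on $G$. Therefore
$$\int_AJ_u\,d\sigma\ge\int_SJ_v\,d\sigma-C\sigma(S\setminus G)\ge1-CD_p(u).$$
Changing variables by $\phi_k$ gives the second assertion. ∎

## 5. Counting the bubbles

**Proposition 8.** *Let $\deg u_k=d\ge1$ and $D_p(u_k)\to0$. Then $E(u_k)\to d$. Along a subsequence there are $\phi_{1,k},\dots,\phi_{d,k}\in\mathcal M$ with*
$$u_k\circ\phi_{i,k}^{-1}\to\mathrm{id}\ \text{ in }W^{1,1},\qquad\ell(\phi_{i,k},\phi_{j,k})\to\infty\quad(i\ne j). \tag{5.1}$$

*Proof.* By (2.2), $E(u_k)$ is bounded and $\delta(u_k)\to0$.

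For any sequence $\psi_k\in\mathcal M$, a subsequence of $u_k\circ\psi_k$ converges in $W^{1,1}(S)$ to a constant or to an element of $\mathcal M$. To see this, apply Proposition 5 to $u_k\circ\psi_k\circ\pi$ with $a_k=1$ and $U=\mathbb R^n$. The energy bound controls the $L^1$ norm of the gradient near the omitted point. The limit has $\delta=0$ by Fatou's lemma, so it cannot reverse orientation.

Suppose that $N\ge0$ sequences satisfy (5.1) along some subsequence. By (2.4), $m_i(\Omega_i)\to1$ for each $i$. Also $m_i(\{|\nabla u_k|\ge\rho_i/2\})\to1$. Hence $2^{-n}N\le\lim E(u_k)=d$. We may therefore choose a subsequence and a family with $N$ maximal. We show that $N=d$. Put
$$w_k=u_k-\sum_{i=1}^N\phi_{i,k}.$$

**Claim: $\|w_k\circ\pi\|_{{\rm BMO}(\mathbb R^n)}\to0$.** The $w_k$ are uniformly bounded, and translations and dilations of $\mathbb R^n$ correspond to elements of $\mathcal M$. So it suffices to show the following: along any subsequence and for any $\psi_k\in\mathcal M$, a further subsequence of $w_k\circ\psi_k$ converges a.e. to a constant. After passing to a subsequence there are two cases.

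*Case 1: $\phi_{i,k}\circ\psi_k$ converges in $\mathcal M$ for some $i$.* Then $(u_k-\phi_{i,k})\circ\psi_k\to0$ in $L^1$ by (5.1). For $j\ne i$ we have $\ell(\phi_{j,k}\circ\psi_k,\mathrm{id})\to\infty$, so these maps subconverge to constants.

*Case 2: $\ell(\phi_{i,k}\circ\psi_k,\mathrm{id})\to\infty$ for all $i$.* Then all these maps subconverge to constants. If $u_k\circ\psi_k$ subconverged to some $g\in\mathcal M$, we could add $g\circ\psi_k^{-1}$ to the family, contrary to maximality. So it also subconverges to a constant. This proves the claim.

For scalar functions $f_0,\dots,f_n\in W^{1,n}(S)\cap L^\infty$, put
$$I(f_0,\dots,f_n)=\frac{n+1}{\mathcal H^n(S)}\int_Sf_0\,df_1\wedge\dots\wedge df_n .$$
By Stokes' theorem and approximation, $I$ is alternating, and $\deg u=I(u^0,\dots,u^n)$. By (2.7), $I$ is bounded by a constant times the BMO norm of any one $f_a\circ\pi$ times the product of the $L^n$ norms of the other gradients.

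Expand $I(u_k^0,\dots,u_k^n)$ using $u_k=w_k+\sum_i\phi_{i,k}$. Every term containing $w_k$ tends to $0$, by the claim.

Consider a term containing components of $\phi_{i,k}$ and $\phi_{j,k}$ with $i\ne j$. By alternation we may assume that both are differentiated. Since $\rho_i\rho_j\le\min(\rho_i,\rho_j)(\rho_i+\rho_j)$, Hölder's inequality bounds the term by $C\|\min(\rho_i,\rho_j)\|_n$. This tends to $0$ by (2.4).

The remaining terms sum to $\sum_i\deg\phi_{i,k}=N$. Hence $N=d$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**The converse inequality.** At a given point, choose $Q\in SO(n+1)$ with $Q\phi_i=u$ and $\|Q-\mathrm{Id}\|_{\rm op}=|u-\phi_i|$. Then $Q\nabla\phi_i\in\mathcal C$, so $\operatorname{dist}(\nabla u,\mathcal C)\le\rho_ie_i$. Also $\big||\nabla u|-\rho_i\big|\le\rho_ie_i$. Therefore
$$\kappa_u\le\min(1,2e_i)\le\frac{3e_i}{1+e_i},\qquad|\nabla u|\le(1+e_i)\rho_i. \tag{6.1}$$
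Integrating over $\Omega_i$ and summing gives $D_p(u)\le3^p\Delta_p(u,\Phi)$.

**The main inequality.** Suppose it fails. Then there are maps $u_k$ of degree $d$ with
$$\Delta_p(u_k,\Phi)>kD_p(u_k)\qquad\text{for all }\Phi\in\mathcal M^d. \tag{6.2}$$
For any $u$ and $\Phi$ we have
$$e_i^p(1+e_i)^{n-p}\rho_i^n\le(1+e_i)^n\rho_i^n\le(|\nabla u|+4\rho_i)^n. \tag{6.3}$$
With (2.2), this gives $\Delta_p(u_k,\Phi)\le C(d+D_p(u_k))$. Hence $D_p(u_k)\to0$.

Take $\phi_{i,k}$ from Proposition 8. Apply Proposition 7 to each sequence $u_k\circ\phi_{i,k}^{-1}$, and compose $\phi_{i,k}$ on the left with the resulting correction. The corrections tend to the identity, so the separations still tend to infinity.

Fix a large $k$ and drop it from the notation. Put $D=D_p(u)$ and $A_i=\{e_i\le\frac1{10}\}$. With constants independent of $k$,
$$\int_S\Theta(e_i)\,dm_i\le CD,\qquad m_i(S\setminus A_i)\le CD,\qquad\int_{A_i}J_u\,d\sigma\ge1-CD. \tag{6.4}$$
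The second bound follows from the first by Chebyshev's inequality.

*Interactions.* Let $i\ne j$. On $A_i$ we have $0.9\rho_i\le|\nabla u|\le1.1\rho_i$, and likewise on $A_j$. So $A_i\cap A_j$ does not meet $\{\rho_i\ge2\rho_j\}$. On the latter set $m_j\le m_i$. By (2.4), (2.5) and (6.4),
$$\int_S\min(\rho_i,\rho_j)^n\,d\sigma\le Cm_j(\{\rho_i\ge2\rho_j\})\le C\big(m_i(S\setminus A_i)+m_j(S\setminus A_j)\big)\le CD .$$
At each point outside $\Omega_i$ there is $j\ne i$ with $\rho_j\ge\rho_i$. Hence
$$m_i(S\setminus\Omega_i)\le CD. \tag{6.5}$$

*The remaining energy.* The sets $A_i\cap\Omega_i$ are disjoint. Let $Z$ be the complement of their union. Since $|J_u|\le2^n\rho_i^n$ on $A_i$, (6.4) and (6.5) give $\int_{A_i\cap\Omega_i}J_u\,d\sigma\ge1-CD$. There are exactly $d=\deg u$ such sets, so
$$\int_ZJ_u\,d\sigma=d-\sum_{i=1}^d\int_{A_i\cap\Omega_i}J_u\,d\sigma\le CD .$$
By (2.2), $\int_Z|\nabla u|^n\,d\sigma\le CD$.

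*Conclusion.* On $A_i$ we have $e_i^p(1+e_i)^{n-p}\le C\Theta(e_i)$. On $\Omega_i\setminus A_i\subset Z$ we use (6.3). This gives
$$\Delta_p(u,\Phi)\le C\int_Z|\nabla u|^nd\sigma+C\sum_i\Big(\int_S\Theta(e_i)\,dm_i+m_i(S\setminus A_i)+m_i(S\setminus\Omega_i)\Big)\le CD,$$
which contradicts (6.2) for large $k$. ∎

**Proof of Corollary 2.** Apply Theorem 1 with $p=n$. The second quantity is at most $\Delta_n(u,\Phi)$. The first is at most $d^{n-1}$ times the second. For the third, use (2.4) and
$$\int_S\min(\rho_i,\rho_j)^n\,d\sigma\le m_i(S\setminus\Omega_i)+m_j(S\setminus\Omega_j).$$
The last inequality of the corollary is (1.2). ∎

## 7. Proof of Theorem 3

### Part (a)

Let $|\nabla u|\le L$ with $L\ge1$. For arbitrary $\phi_i\in\mathcal M$ and an arbitrary partition $(\Omega_i)$, put
$$W=\sum_i\int_S|\mathbf 1_{\Omega_i}\nabla u-\nabla\phi_i|^n\,d\sigma .$$
If $\max\rho_i\ge4L$ for some $i$, then the $i$-th integrand is at least $(\rho_i/2)^n$ on the set in (2.6). So $W\ge2^{-n-1}$. Otherwise (2.6) gives $\rho_i\ge1/(4L)$ for all $i$, and
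$$W\ge\sum_im_i(S\setminus\Omega_i)\ge(d-1)(4L)^{-n}.$$
In both cases $W\ge cL^{-n}$. Corollary 2 then gives $\delta(u)\ge cL^{-n}$.

For the upper bound, fix points $x_1,\dots,x_d\in\mathbb R^n$ at mutual distances at least $5$. Fix a linear reflection $O$ of $\mathbb R^n$ and a cutoff $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $0<\varepsilon<1$ define
$$F(x)=\varepsilon\sum_{j=1}^d\chi(x-x_j)\frac{O(x-x_j)}{|x-x_j|^2},\qquad u=\pi\circ F\circ\pi^{-1}.$$
The map $u$ extends smoothly to $S$ and satisfies $|\nabla u|\le C/\varepsilon$. It has degree $d$, since $\pi(\infty)$ has exactly $d$ preimages, all with positive Jacobian.

The integrand $|\nabla u|^n-J_u$ vanishes except on the images of the annuli $1\le|x-x_j|\le2$, where $|\nabla u|\le C\varepsilon$. Thus $\delta(u)\le C\varepsilon^n$. Take $\varepsilon=C/L$. ∎

### Part (b)

**A packing.** Remove from the open unit cube the closed concentric ball of radius $\frac14$. A Whitney decomposition of the remainder has $O(2^{k(n-1)})$ cubes of side $2^{-k}$, and total volume less than $1$. So for some $t\in(n-1,n)$, the $t$-th powers of the side lengths have sum less than $1$.

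Repeat the construction inside each Whitney cube, and iterate. This fills the cube, up to a null set, with disjoint balls whose radii have summable $t$-th powers.

Now do this in every cube of a sufficiently fine Whitney decomposition of the stereographic images of two complementary hemispheres. We obtain disjoint open spherical caps $B_1,B_2,\dots$, of radii at most $\frac12$, with
$$\sum_j\sigma(B_j)=1,\qquad\sum_j\sigma(B_j)^{t/n}<\infty .$$
Order them by decreasing measure. Then $\sigma(B_j)\le Cj^{-n/t}$. With $\alpha=n/t-1>0$, it follows that
$$s:=\sum_{j>d+1}\sigma(B_j)\le Cd^{-\alpha}.$$

**The map.** Let $O$ be a linear reflection of $\mathbb R^{n+1}$, and let $\iota_j$ be the conformal reflection of $S$ in $\partial B_j$. Put $\psi_j=O\circ\iota_j\in\mathcal M$ and $\varrho_j=\rho_{\psi_j}$. If $r_j\le\frac12$ is the radius of $B_j$, then
$$\varrho_j\le1\ \text{ off }B_j,\qquad\max\varrho_j=\cot^2(r_j/2)\ge8,\qquad m_{\psi_j}(B_j)=1-\sigma(B_j)\ge\tfrac12 .$$
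Define $u=\psi_j$ on $B_j$ for $j\le d+1$, and $u=O$ on the remaining set $H$, which has measure $s$. This map is Lipschitz, and
$$\deg u=\sum_{j\le d+1}(1-\sigma(B_j))-s=d,\qquad D_p(u)\le s,\qquad\delta(u)=2s .$$
So $u$ has degree $d$ but contains $d+1$ bubbles. We show that $d$ Möbius maps cannot approximate it.

**The lower bound.** We use the following fact. Let $h$ be an affine function with $|h|\le\gamma$ on at least half of a cap $B\subset S$. Then $|h|\le C_n\gamma$ on $B$. If also $\sigma(B)\ge\frac14$, then $|h|\le C_n\gamma$ on all of $S$. This follows from the Remez inequality [BG], applied to the quadratic polynomial $(1+|y|^2/4)\,h(\pi(y))$ in stereographic coordinates centred at the cap. That inequality bounds the supremum of a quadratic polynomial on a ball by a constant times its supremum on any subset of given positive relative measure.

Fix a small $\gamma=\gamma(n)>0$, and let $\Phi\in\mathcal M^d$. By the definition of $\Delta_p$,
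$$m_i(\{e_i>\gamma\})\le C(n,p)\,\Delta_p(u,\Phi).$$
So we may assume that $m_i(\{e_i>\gamma\})<\frac12$ for every $i$; otherwise we are done.

On $H$ we have $\kappa_u\ge c_n>0$ a.e. by (2.1). For small $\gamma$, (6.1) then gives $e_i>\gamma$ a.e. on $H$. Hence for each $i$ there is $j=j(i)\le d+1$ such that $e_i\le\gamma$ on at least half of $B_j$, measured by $m_i$. On that part of $B_j$ we have $|\rho_i/\varrho_j-1|\le2\gamma$.

Apply the fact above to the cap $\phi_i(B_j)$ and the affine function
$$h=(\rho_i/\varrho_j)\circ\phi_i^{-1}-1=1/\rho_{\psi_j\circ\phi_i^{-1}}-1 .$$
For small $\gamma$, its first part gives $\sigma(\phi_i(B_j))=m_i(B_j)\ge\frac12m_{\psi_j}(B_j)\ge\frac14$. Its second part then gives $\rho_i\le2\varrho_{j(i)}$ on all of $S$.

Some $j_0\le d+1$ is not of the form $j(i)$. On $B_{j_0}$ we therefore have $\rho_i\le2$ for every $i$. The set $Y=\{\varrho_{j_0}\ge4\}$ lies in $B_{j_0}$, and $\int_Y|\nabla u|^n\,d\sigma\ge\frac12$ by (2.6). On $Y$ we have $e_i\ge1$ for every $i$, so by (6.1),
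$$e_i^p(1+e_i)^{n-p}\rho_i^n\ge2^{-p}(1+e_i)^n\rho_i^n\ge2^{-p}|\nabla u|^n .$$
Hence $\Delta_p(u,\Phi)\ge2^{-p-1}$. ∎

## References

[BMS] A. Bernand-Mantel, C. B. Muratov, T. M. Simon, *A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree ±1 harmonic maps from $\mathbb R^2$ to $\mathbb S^2$*, Arch. Ration. Mech. Anal. 239 (2021), 219–299.

[Bo] M. Borken, *A characterization of submanifolds of $\mathbb R^{m\times n}$ satisfying optimal rigidity estimates*, arXiv:2609.13218.

[BC] H. Brezis, J.-M. Coron, *Convergence of solutions of H-systems or how to blow bubbles*, Arch. Ration. Mech. Anal. 89 (1985), 21–56.

[BG] Yu. A. Brudnyi, M. I. Ganzburg, *On an extremal problem for polynomials in $n$ variables*, Math. USSR Izv. 7 (1973), 345–356.

[CP] L. A. Caffarelli, I. Peral, *On $W^{1,p}$ estimates for elliptic equations in divergence form*, Comm. Pure Appl. Math. 51 (1998), 1–21.

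[CLMS] R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, *Compensated compactness and Hardy spaces*, J. Math. Pures Appl. 72 (1993), 247–286.

[FZ] D. Faraco, X. Zhong, *Geometric rigidity of conformal matrices*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 557–585.

[FJM] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002), 1461–1506.

[GLZ1] A. Guerra, X. Lamy, K. Zemas, *Sharp quantitative stability of the Möbius group among sphere-valued maps in arbitrary dimension*, Trans. Amer. Math. Soc. 378 (2025), 1235–1259; arXiv:2305.19886.

[GLZ2] A. Guerra, X. Lamy, K. Zemas, *Optimal quantitative stability of the Möbius group of the sphere in all dimensions*, arXiv:2401.06593.

[HZ] J. Hirsch, K. Zemas, *A note on a rigidity estimate for degree ±1 conformal maps on $\mathbb S^2$*, Bull. Lond. Math. Soc. 54 (2022), 256–263.

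[IM] T. Iwaniec, G. Martin, *Geometric Function Theory and Non-linear Analysis*, Oxford University Press, 2001.

[LZ] S. Luckhaus, K. Zemas, *Rigidity estimates for isometric and conformal maps from $\mathbb S^{n-1}$ to $\mathbb R^n$*, Invent. Math. 230 (2022), 375–461.

[Re] Yu. G. Reshetnyak, *Stability Theorems in Geometry and Analysis*, Kluwer, 1994.

[Ru] M. Rupflin, *Sharp quantitative rigidity results for maps from $S^2$ to $S^2$ of general degree*, arXiv:2305.17045.

[RW] M. Rupflin, S. Woodward, *A sharp quantitative stability result near infinitely concentrated minimisers*, arXiv:2603.25361.

[To] P. M. Topping, *A rigidity estimate for maps from $S^2$ to $S^2$ via the harmonic map flow*, Bull. Lond. Math. Soc. 55 (2023), 338–343.

[Zh] Y. R.-Y. Zhang, *A sharp stability inequality of Liouville's theorem for quasiregular mappings on bounded domains*, arXiv:2609.24041.
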